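\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Removal of Dimension-Five Proton Decay with Realistic Fermion Masses\\ in Supersymmetric SO(10) with Unified Higgs Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study supersymmetric SO(10) with a single $144+\overline{144}$ of Higgs fields and generate the up quark masses through heavy 54-plet matter. The RRRR operators are then absent identically, and all LLLL operators are proportional to one linear combination of Higgs self-couplings. One flavor-independent condition therefore removes every dimension-five proton decay operator, for any $\tan\beta$. We solve this condition together with the doublet-triplet splitting and derive the complete Higgs spectrum. Closed formulas give matter couplings that reproduce arbitrary quark and lepton masses and mixings.
\end{abstract}
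\maketitle

\section{Introduction}
Unifying quarks with leptons \cite{GUT} makes the proton unstable. With supersymmetry the largest amplitudes normally come from the dimension-five operators induced by colored Higgs exchange \cite{dim5}. Their size is tied to the fermion masses, and the bound $\tau(p\to K^+\bar\nu)>5.9\times10^{33}$ yr \cite{SK} is hard to meet. Recent analyses need scalar masses above 10 TeV in minimal SO(10) \cite{CF}, or optimize 33 parameters in SU(5) \cite{Haba}.

Babu, Gogoladze, Nath and Syed showed that one pair $144+\overline{144}$ can perform all the symmetry breaking in SO(10) \cite{B1,B2}. For this Higgs sector Nath and Syed proposed to cancel the dimension-five operators by conditions on the matter couplings \cite{NS1}, without fitting the fermion masses. Wu and Zhang \cite{WZ} remarked that this cancellation leaves the down-type fermions of the second generation massless. They fitted the two heavier generations and kept only the LLLL operators. Their longest lifetime falls from $1.4\times10^{35}$ yr at $\tan\beta=2$ to $1.9\times10^{33}$ yr at $\tan\beta=20$, and their points with $\tan\beta\ge10$ are now excluded. The later study \cite{NS2} mentions a cancellation only as a possibility.

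Here we show that the unified Higgs sector allows all LLLL and RRRR operators to vanish exactly while the masses and mixings of all three generations take arbitrary values. The cancellation imposes no condition on the matter couplings. It needs one linear relation among the Higgs self-couplings.

Several ingredients are known from other models. Up quark masses from the mixing of quark doublets with a $15+\overline{15}$ of SU(5) were used in Ref.~\cite{ST} to suppress the colored Higgs couplings. Suppression by a small element of the inverse triplet mass matrix is familiar \cite{BB}, as is the use of vector-like matter to separate down quark and lepton masses \cite{BBT}. With other Higgs sectors, complete cancellations have been obtained from aligned adjoint expectation values \cite{Dvali}, from coefficients adjusted generation by generation \cite{HO}, or from flavor matrices assumed to be proportional \cite{NS1}. The new point is that, with 10- and 54-plet matter, the structure of the 144 itself leaves a single triplet propagator for every choice of flavor matrices.

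Section~\ref{sec:model} defines the model and Sec.~\ref{sec:mass} constructs the fermion masses. The cancellation is proved in Sec.~\ref{sec:d5}. Section~\ref{sec:num} gives an example and discusses gauge coupling unification and the limits of the result. The Higgs spectrum is derived in the appendices.

\section{\label{sec:model}The Model}
We write $P_\mu$ for the $\overline{144}$, a $\Gamma$-traceless vector-spinor, and $\bar P_\mu$ for the 144. The symmetric product $16\times16\to10$ is denoted by $\circ$. Define
\begin{equation}
B_{\mu\nu}=\bar P_\mu P_\nu,\qquad T_{\mu\nu}=P_\mu\circ P_\nu,\qquad K=\tfrac12T_{\mu\mu},
\end{equation}
and build $\bar T,\bar K$ from $\bar P$ in the same way. The Higgs superpotential is
\begin{equation}\label{WH}
W_H=M\,{\rm tr}B+\frac1{M'}\Big[\frac{\lambda_0}2({\rm tr}B)^2+\frac{\lambda_1}2B_{\mu\nu}B_{\nu\mu}+\frac{\lambda_2}2B_{\mu\nu}B_{\mu\nu}+\frac{\lambda_3}2\bar T\cdot T+\lambda_4\bar K\cdot K\Big].
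\end{equation}
The superpotential of Refs.~\cite{B2,WZ} is the special case $\lambda_4=0$, $16\lambda_0=-(\lambda_1+\lambda_2+5\lambda_3)$; see Appendix~\ref{app:B}.

We use SU(5) indices $i,j,k,\ldots$, color indices $\alpha,\beta,\gamma$ and weak indices $a,b$. A spinor has components $(\psi_0,\psi^{ij},\psi_j)$, and the vector index of $P_\mu$ becomes an upper or a lower $k$:
\begin{equation}\label{comp}
P^k=(r^k,\;G^{ij,k},\;\Sigma_j^k),\qquad P_k=(s_k,\;R^{ij}_k,\;E_{jk}).
\end{equation}
The U(1) charges are $5$ for $\Sigma$, $1$ for $E$ and $G$, $-3$ for $r$ and $R$, and $-7$ for $s$. Tracelessness gives $r^i=\sum_kR^{ik}_k$. The components of $\bar P$ are dual to these and carry a bar.

The only Standard Model singlets lie in $\Sigma$ and $\bar\Sigma$. The $D$-flat vacuum is
\begin{equation}\label{vac}
\langle\Sigma\rangle=\langle\bar\Sigma\rangle=p\,\sigma,\qquad \sigma={\rm diag}(2,2,2,-3,-3),\qquad MM'=-(30\lambda_0+7\lambda_1)p^2 .
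\end{equation}
The last equation is the $F$-term condition, with ${\rm tr}\,\sigma^2=30$ and ${\rm tr}\,\sigma^4=210$. We take $M\ne0$ and $p>0$.

The tensor $R$ contains two color triplets and two weak doublets. They appear in the entries $R^{ik}_k$, with $k\neq i$ not summed, as
\begin{equation}
R^{\alpha\beta}_\beta=t_c^\alpha,\qquad R^{\alpha b}_b=t_w^\alpha,\qquad R^{a\beta}_\beta=H_c^a,\qquad R^{ab}_b=H_w^a .
\end{equation}
They do not mix with $s$ or $\bar s$. Their mass matrices are derived in Appendix~\ref{app:A}. In the basis $(c,w)$ and in units of $p^2/M'$,
\begin{align}
{\cal M}_T&=\begin{pmatrix}-26\lambda_1+8\lambda_2+152\lambda_3+16\lambda_4&-12\lambda_1+136\lambda_3-24\lambda_4\\ -12\lambda_1+136\lambda_3-24\lambda_4&-26\lambda_1+18\lambda_2+162\lambda_3+36\lambda_4\end{pmatrix},\label{MT}\\
{\cal M}_D&=\begin{pmatrix}-3\lambda_1+12\lambda_2+390\lambda_3+36\lambda_4&6\lambda_1+117\lambda_3-18\lambda_4\\ 6\lambda_1+117\lambda_3-18\lambda_4&-5\lambda_1+9\lambda_2+57\lambda_3+9\lambda_4\end{pmatrix}.\label{MD}
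\end{align}
As in Ref.~\cite{B1}, light doublets require the tuning $\det{\cal M}_D=0$. They enter as $H_{c,w}=\kappa_{c,w}H_u$ and $\bar H_{c,w}=\kappa_{c,w}H_d$, where
\begin{equation}\label{kappa}
{\cal M}_D\binom{\kappa_c}{\kappa_w}=0,\qquad 3|\kappa_c|^2+|\kappa_w|^2+|3\kappa_c+\kappa_w|^2=1,\qquad \kappa_u\equiv\kappa_c-\kappa_w .
\end{equation}

Our matter sector differs from that of Refs.~\cite{B2,WZ}. It has no 45-plet and no direct quartic coupling of two 16-plets to the Higgs fields. We allow any numbers of fields $\Psi(16)$, $\bar\Psi(\overline{16})$, $F(10)$ and $S(54)$, all odd under matter parity, with three net generations. Their most general renormalizable superpotential is
\begin{align}\label{WM}
W_M={}&h\,\Psi\bar P_\mu F_\mu+f\,(\Psi\circ P_\nu)_\mu S_{\mu\nu}+\bar h\,\bar\Psi P_\mu F_\mu+\bar f\,(\bar\Psi\circ\bar P_\nu)_\mu S_{\mu\nu}\nonumber\\
&+\bar\Psi m_\Psi\Psi+\tfrac12F_\mu m_FF_\mu+\tfrac14S_{\mu\nu}m_SS_{\mu\nu}.
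\end{align}
All couplings and masses are flavor matrices, and $m_F,m_S$ are symmetric. We require only that the light matter be that of the minimal supersymmetric standard model (MSSM). In particular $m_S$ is invertible, since it alone gives mass to the color sextets in $S$.

\section{\label{sec:mass}Quark Mixing and Mass Generation}
Under SU(5), $10=5+\bar5$ and $54=15+\overline{15}+24$. Thus $F_k$ can mix with $d^c$ and $L$, and $S^{\alpha a}$ can mix with $Q$. Neither $F$ nor $S$ contains a state like $u^c$ or $e^c$. With Eq.~(\ref{circ}), the vacuum (\ref{vac}) gives the mass terms
\begin{equation}\label{mix}
S_{\alpha a}\big(m_SS^{\alpha a}-5p\,f^T\Psi^{\alpha a}\big)+F^k\big(m_FF_k+\sigma_kp\,h^T\Psi_k\big)+\bar\Psi^k\big(m_\Psi\Psi_k+\sigma_kp\,\bar hF_k\big).
\end{equation}
These are all the mass terms of $S_{\alpha a}$, $F^k$ and $\bar\Psi^k$, so each bracket vanishes on the light fields.

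Let the matrices $A_Q,A_U,A_E$ give the components in $\Psi$ of the canonically normalized light fields $Q,u^c,e^c$. Let $B_Q$ give the component of $Q$ in $S$, and $B_D,B_L$ those of $d^c,L$ in $F$. The first bracket gives the exact relation
\begin{equation}\label{BQ}
B_Q=5p\,m_S^{-1}f^TA_Q .
\end{equation}
Every component of $\bar\Psi$ is heavy. The terms of Eq.~(\ref{WM}) that can contain two light matter fields are therefore
\begin{equation}\label{light}
f\Big(\tfrac14\epsilon_{kijmn}\Psi^{ij}R^{mn}_l+\Psi_ks_l\Big)S^{kl}+h\Big(\tfrac12\Psi^{ij}\bar R_{ij}^k+\Psi_j\bar E^{jk}\Big)F_k .
\end{equation}
The field $S^{\alpha a}$ occurs twice, with $l=a$ and with $l=\alpha$, and the $\epsilon$ tensor gives the two terms opposite signs. It therefore couples to $H_w-H_c$ and to $t_w-t_c$. Up to overall signs, the MSSM Yukawa matrices are
\begin{equation}\label{Y}
Y_u=\kappa_uA_U^TfB_Q,\qquad Y_d=\kappa_cA_Q^ThB_D,\qquad Y_e=\kappa_wA_E^ThB_L .
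\end{equation}

We now reproduce any nonzero Yukawa eigenvalues $y_{u_i},y_{d_i},y_{e_i}$ and any CKM matrix $V$. In the rest of this section $i,j$ label generations. We need only $\kappa_u\kappa_c\kappa_w\neq0$. Take $\Psi=(\psi_i,\chi_i)$ and three copies each of $\bar\Psi$, $F$ and $S$, with $\bar f=0$.

In the up sector, couple $S_i$ only to $\psi_i$, with coupling $f_i$ and mass $m_{Si}$. The light $Q_i$ has components $\cos\theta_i$ in $\psi_i$ and $\sin\theta_i$ in $S_i$, where $\tan\theta_i=5pf_i/m_{Si}$. Hence $Y_u$ is diagonal with entries $\kappa_uf_i\sin\theta_i$. For any $f_i>y_{u_i}/|\kappa_u|$ the required eigenvalues follow from
\begin{equation}\label{mS}
m_{Si}=5pf_i\sqrt{|\kappa_uf_i/y_{u_i}|^2-1}.
\end{equation}

For the down sector, put $A={\rm diag}(\cos\theta_i)$ and take the singular value decomposition
\begin{equation}\label{svd}
A^{-1}V^*{\rm diag}(y_{d_i})=U\,{\rm diag}(D_i)\,U'^\dagger .
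\end{equation}
Couple $F_i$ to $\psi'_i=\sum_j\psi_jU_{ji}$ with strength $h_i$, to $\chi_i$ with strength $h_i'$, and to $\bar\Psi_i$ with a common strength $\bar h$. Take $m_F$ diagonal, add the mass term $m_\chi\bar\Psi_i\chi_i$, and put $w=p\bar h/m_\chi>0$. The light $Q,u^c,e^c$ have no component in $\chi$. For $d^c$ ($\sigma_k=2$) and $L$ ($\sigma_k=-3$), the last two brackets of Eq.~(\ref{mix}) give
\begin{equation}
\chi_i=-\sigma_kwF_i,\qquad \psi_i'=-z_i(\sigma_k)F_i,\qquad z_i(\sigma_k)=\frac{m_{Fi}/p-\sigma_k^2h_i'w}{\sigma_kh_i}.
\end{equation}
So $B_D$ and $B_L$ are diagonal, with entries $[1+\sigma_k^2w^2+z_i(\sigma_k)^2]^{-1/2}$. Choose $h_i$ large enough that
\begin{equation}
z_{di}=\sqrt{|\kappa_ch_i/D_i|^2-1-4w^2},\qquad z_{ei}=\sqrt{|\kappa_wh_i/y_{e_i}|^2-1-9w^2}
\end{equation}
are positive, and set
\begin{equation}\label{mF}
h_i'=\frac{h_i}{5w}(2z_{di}+3z_{ei}),\qquad m_{Fi}=\frac{ph_i}5(18z_{di}+12z_{ei}).
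\end{equation}
Then $z_i(2)=z_{di}$ and $z_i(-3)=z_{ei}$. Up to overall phases, Eq.~(\ref{Y}) becomes
\begin{equation}
Y_d=AU\,{\rm diag}(D_i)=V^*{\rm diag}(y_{d_i})\,U',\qquad Y_e=U\,{\rm diag}(y_{e_i}).
\end{equation}
Absorbing $U'$ in $d^c$ and $U$ in $e^c$ gives the required masses and mixing.

No other matter stays light. In each generation the $d^c$-type and $L$-type mass matrices have rank two, because they have the minor $\sigma_kph_im_\chi\ne0$. The right-handed neutrino in $\psi_i$ pairs with the singlet in $S_i$ through $f_ip\,\psi_{0i}{\rm tr}(\sigma S_i)$. The states that do not mix have masses $m_{Si}$ or $m_\chi$.

For the light neutrinos we add three singlets $N_j$ of mass $m_N$, with the coupling $y_{ij}(F_i\cdot K)N_j/M'$. The vector $K$ has no GUT-scale expectation value, so the $N_j$ do not mix with other matter. Since $K^a=p(6\kappa_c-3\kappa_w)H_u^a$, their Dirac coupling is
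\begin{equation}
Y_\nu=\frac p{M'}(6\kappa_c-3\kappa_w)B_L^T\,y .
\end{equation}
This matrix is arbitrary if $\kappa_w\neq2\kappa_c$. The seesaw adds $-v_u^2Y_\nu Y_\nu^T/m_N$ to the fixed contribution of the other heavy fields. Every complex symmetric matrix has this form, so any neutrino masses and lepton mixing can be obtained.

The CKM matrix is unitary, because the light $Q_i$ are orthonormal combinations of complete weak doublets. Corrections are of order $v^2/M_{\rm GUT}^2$. The same holds in the model of Ref.~\cite{WZ}, where a violation at the percent level was reported. There $t_L$ and $b_L$ mix with the 45-plet by the same angle $\theta$. The doublet in the 45-plet also couples to the $W$ boson, so the vertex carries $\cos^2\theta+\sin^2\theta=1$ and the reported violation is absent.

\section{\label{sec:d5}Dimension-Five Operators}
We return to the general superpotential (\ref{WM}), with arbitrary flavor matrices. Matter parity allows two types of quartic MSSM superpotential term that violate baryon number: $QQQL$ (LLLL) and $u^cu^cd^ce^c$ (RRRR). Both must be controlled \cite{GN}.

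The superpotential is quadratic in matter fields. When the heavy fields are eliminated, the heavy Higgs fields are of second order in light matter and the heavy matter fields are of third order. Heavy matter therefore first contributes at sixth order. A quartic term arises only from one Higgs propagator joining two of the light bilinears in Eq.~(\ref{light}). The neutrino coupling adds no such bilinear.

Consider RRRR first. The possible pairings are $(u^ce^c)(u^cd^c)$ and $(u^cu^c)(d^ce^c)$. The light $u^c$ and $e^c$ lie entirely in $\Psi$, and no term of Eq.~(\ref{light}) contains two $\Psi$'s. Neither $u^ce^c$ nor $u^cu^c$ couples to a Higgs field, so
\begin{equation}
W_{\rm RRRR}=0 .
\end{equation}

For LLLL the pairing is $(QQ)(QL)$, and the exchanged field must be $(3,1,-\frac13)$ or $(3,3,-\frac13)$. The first kind comprises $t_c$, $t_w$ and $\bar s^\alpha$. There is one field of the second kind, $\Phi^\gamma_{ab}$ in $R$, symmetric in $ab$. From Eq.~(\ref{light}), the $QQ$ couplings are
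\begin{equation}\label{QQ}
C_{ij}\,\epsilon_{\alpha\beta\gamma}Q_i^{\alpha a}Q_j^{\beta b}\big[\epsilon_{ab}(t_w-t_c)^\gamma+\Phi^\gamma_{ab}\big],\qquad C=A_Q^TfB_Q ,
\end{equation}
up to a sign and the normalization of $\Phi$. The subscripts $i,j$ are again generation indices. By Eq.~(\ref{BQ}),
\begin{equation}
C=5p\,A_Q^Tf\,m_S^{-1}f^TA_Q=C^T .
\end{equation}
The $\Phi$ term of Eq.~(\ref{QQ}) is antisymmetric in $ij$, so it vanishes. Thus $QQ$ couples only to $t_w-t_c$.

This field propagates only into $\bar t_c$ and $\bar t_w$. In $\Psi^{ij}\bar R^k_{ij}F_k$ the lepton doublet forces $k$ to be a weak index. Hence $QL$ couples to $\bar t_w$, with flavor matrix $C'=A_Q^ThB_L$, and not to $\bar t_c$. Eliminating the triplets gives, up to an overall sign,
\begin{equation}\label{W5}
W_{\rm LLLL}=\Delta\;C_{ij}C'_{kl}\,(Q_iQ_j)(Q_kL_l),\qquad \Delta=(-1,\;1)\,{\cal M}_T^{-1}\binom01=\frac{({\cal M}_T)_{cc}+({\cal M}_T)_{cw}}{\det{\cal M}_T}.
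\end{equation}
Inserting Eq.~(\ref{MT}) gives our main result. \emph{If the colored Higgs fields are massive and}
\begin{equation}\label{main}
19\lambda_1-4\lambda_2-144\lambda_3+4\lambda_4=0,
\end{equation}
\emph{then all dimension-five proton decay operators vanish, for all flavor matrices in Eq.~(\ref{WM}).}

The argument used only the superpotential and made no expansion in mixing angles. Corrections to the K\"ahler potential merely renormalize the light fields. By the nonrenormalization theorem \cite{GSR}, the zero therefore holds to all orders of perturbation theory in the supersymmetric limit. Soft breaking leaves terms smaller by $m_{\rm soft}/M_{\rm GUT}$, which have the strength of dimension-six operators.

It remains to show that Eq.~(\ref{main}) is compatible with $\det{\cal M}_D=0$ and leaves no unwanted massless field. We give two solutions.

\emph{Solution A} keeps the Higgs superpotential of Refs.~\cite{B2,WZ} unchanged. Put $\lambda_4=0$ and $x=\lambda_3/\lambda_1$. Equation~(\ref{main}) gives $\lambda_2/\lambda_1=\frac{19}4-36x$, and then
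\begin{equation}
{\cal M}_D=\lambda_1\begin{pmatrix}54-42x&6+117x\\6+117x&\frac{151}4-267x\end{pmatrix},\qquad \det{\cal M}_D=-\tfrac{15}2\lambda_1^2\,(330x^2+2321x-267).
\end{equation}
The positive root is $x=0.113214$, with $(\kappa_c,\kappa_w)=(0.320,-0.820)$.

\emph{Solution B} uses $\lambda_4$ and is rational:
\begin{equation}\label{solB}
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=\lambda\,(11244,\;6435,\;1316,\;402).
\end{equation}
Substitution gives
\begin{equation}
{\cal M}_T=\lambda\begin{pmatrix}-34400&34400\\34400&51150\end{pmatrix},\qquad {\cal M}_D=8925\,\lambda\begin{pmatrix}64&24\\24&9\end{pmatrix},\qquad(\kappa_c,\kappa_w,\kappa_u)=\frac{(3,-8,11)}{\sqrt{92}} .
\end{equation}
Here ${\cal M}_D$ has rank one, ${\cal M}_T$ is invertible, and $\Delta=0$.

Table~\ref{tab:spec} shows that at both solutions the only massless Higgs fields are $H_u$, $H_d$ and the 33 Goldstone multiplets. Both have $\kappa_c>0>\kappa_w$, so the construction of Sec.~\ref{sec:mass} applies to both.

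\section{\label{sec:num}Numerical Results and Discussion}
The numbers in this section are direct evaluations of the closed formulas. We use solution B and the GUT-scale Yukawa eigenvalues tabulated in Ref.~\cite{Haba} for $\tan\beta=10$ and 3 TeV superpartners. Table~\ref{tab:fit} shows couplings that reproduce them. No coupling in it exceeds 1.4, and the mass parameters lie between $2p$ and $19p$. Other values of $\tan\beta$ change these entries but not Eq.~(\ref{main}).

\begin{table}[ht]
\caption{\label{tab:fit}Matter parameters for $\bar h=1$ and $m_\chi=2p$. We choose $f_i$ and $h_i$. The last three columns follow from Eqs.~(\ref{mS}) and (\ref{mF}). To this accuracy $D_i=y_{d_i}/\cos\theta_i$, with $\cos\theta_i=(1.00,1.00,0.907)$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$i$&$y_{u_i}$&$y_{d_i}$&$y_{e_i}$&$f_i$&$h_i$&$m_{Si}/p$&$h_i'$&$m_{Fi}/p$\\ \hline
1&$2.75\times10^{-6}$&$4.95\times10^{-5}$&$2.03\times10^{-5}$&0.003&0.005&18.8&1.36&3.0\\
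2&$1.41\times10^{-3}$&$9.86\times10^{-4}$&$4.29\times10^{-3}$&0.06&0.05&14.6&1.2&4.0\\
3&0.483&0.0555&0.0733&1&0.3&10.8&1.19&2.7
\end{tabular}
\end{ruledtabular}
\end{table}

The full spectrum also allows an estimate of the unification thresholds. In minimal SU(5), unification fixes the colored Higgs mass $M_C$ and the scale $M_G=(M_V^2M_\Sigma)^{1/3}$, where $M_V$ is the $X$ boson mass \cite{HMY}. With one-loop thresholds the same conditions apply here to
\begin{equation}
M_C=\prod m^{\eta},\qquad M_\Sigma=\prod m^{\xi},\qquad \eta=\tfrac5{12}(b_1-3b_2+2b_3),\qquad \xi=\tfrac1{12}(3b_2+2b_3-5b_1).
\end{equation}
The products run over the heavy chiral multiplets, with beta function coefficients $b_{1,2,3}$. The gauge multiplets in $10+\overline{10}$ are degenerate and drop out. Put $m_0=|\lambda_1|p^2/M'$. For solution B, Table~\ref{tab:spec} gives the Higgs factors $12.8\,m_0$ in $M_C$ and $8.2\times10^{-3}m_0$ in $M_\Sigma$.

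The heavy matter contributes only through mixing. The heavy $Q$ has mass $m_{Si}/\cos\theta_i$. The products of the two heavy $d^c$-type and $L$-type masses are $2ph_im_\chi/(B_D)_{ii}$ and $3ph_im_\chi/(B_L)_{ii}$. Therefore
\begin{equation}
M_C=12.8\,m_0\left|\frac{2\kappa_c}{3\kappa_w}\det A\right|^3\left|\frac{\det Y_e}{\det Y_d}\right|=0.35\,m_0,\qquad M_\Sigma=\frac{8.2\times10^{-3}m_0}{\det A}=9.0\times10^{-3}m_0 .
\end{equation}
For weak-scale superpartners Ref.~\cite{MP} finds $M_C=(0.35\text{--}3.6)\times10^{15}$ GeV and $M_G=(1.7\text{--}2.0)\times10^{16}$ GeV. These scale as $m_{\rm soft}^{5/6}$ and $m_{\rm soft}^{-2/9}$ \cite{HMY}. For superpartners ten times heavier the ranges become $(2.4\text{--}25)\times10^{15}$ GeV and $(1.0\text{--}1.2)\times10^{16}$ GeV. The choice
\begin{equation}
m_0=2\times10^{16}\ {\rm GeV},\qquad M_V=9\times10^{16}\ {\rm GeV}
\end{equation}
gives $M_C=7\times10^{15}$ GeV and $M_G=1.1\times10^{16}$ GeV, inside both ranges. With such heavy gauge bosons, dimension-six decay is also far slower than the present limit \cite{SK2}. Solution A fails this test, since its Higgs factors are about $10^{-4}m_0$ and $10^3m_0$. This is the reason for including $\lambda_4$.

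The threshold estimate is only indicative. Above all thresholds the one-loop SO(10) coefficient is 101, compared with 59 in Ref.~\cite{WZ}, so the gauge coupling becomes strong near the top of the heavy spectrum. The scale $M'/|\lambda_1|=p^2/m_0$ is also of the order of the GUT scale. The results of Secs.~\ref{sec:mass} and \ref{sec:d5} do not depend on this estimate.

Equation~(\ref{main}) is a tuning in addition to the doublet-triplet splitting, though it need not be nearly as precise. Suppose its left side equals $19\lambda_1\delta$ near solution B. Then Eq.~(\ref{W5}) has a coefficient of order $Y_uY_e/M_{\rm eff}$, with $M_{\rm eff}=|\kappa_u\kappa_w/\Delta|\simeq0.6\,m_0/|\delta|$. An accuracy $\delta=10^{-3}$ gives $M_{\rm eff}\simeq10^{19}$ GeV, and the RRRR operators remain zero.

Like Ref.~\cite{WZ}, we omit $144^4$ and $\overline{144}^4$ terms and bare operators with four matter fields. Some of our omissions can be enforced by holomorphy \cite{LNS}. Give $\Psi$ charge $+1$ and all other matter charge $-1$. Every parameter then has charge $0$ or $+2$. If the charged parameters come from the expectation value of one singlet, terms with more $\Psi$'s than other matter fields are forbidden. This excludes the direct quartic couplings of two 16-plets, and bare RRRR operators at every order in $1/M'$. It does not exclude $\Psi\Psi SF/M'$, which contains $QQQL$ and must be assumed absent.

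\section{Summary}
In supersymmetric SO(10) with one $144+\overline{144}$, heavy matter in 10- and 54-plets gives no RRRR operators and reduces all LLLL operators to one triplet propagator. That propagator vanishes under the single flavor-independent condition (\ref{main}). The condition is compatible with one light pair of doublets, an otherwise massive spectrum, and arbitrary quark, charged lepton and neutrino masses and mixings. The masses are accommodated rather than predicted. Higgsino-mediated proton decay then places no bound on $\tan\beta$ or on the superpartner masses.

\appendix
\section{\label{app:A}Higgs Mass Matrices}
We set $p^2/M'=1$, write $|X|^2$ for the holomorphic pairing $\bar XX$, and put $\Sigma=p\sigma+\phi$. In the vacuum, $B$ equals $p^2\sigma^2$ on the block of the $P^k$ and vanishes elsewhere. Equation~(\ref{vac}) gives $M+30\lambda_0=-7\lambda_1$. The quadratic part of Eq.~(\ref{WH}) is then
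\begin{align}\label{W2}
W_2={}&\sum_k\Big[\lambda_1(\sigma_k^2-7)|\delta P^k|^2+(\lambda_2\sigma_k^2-7\lambda_1)|\delta P_k|^2\Big]+\sum_{jk}\bar E^{jk}\big(\lambda_1\sigma_j^2E_{jk}+\lambda_2\sigma_j\sigma_kE_{kj}\big)\nonumber\\
&+\frac{\lambda_1}2{\rm tr}(\sigma\phi+\bar\phi\sigma)^2+\frac{\lambda_0}2\big[{\rm tr}\,\sigma(\phi+\bar\phi)\big]^2+\frac{\lambda_3}2|T|^2+\lambda_4|K|^2 .
\end{align}
Since $T$ and $K$ vanish in the vacuum, only their linear parts enter. Equation~(\ref{circ}) gives $(\langle P^k\rangle\circ\psi)^i=p\sigma_k\psi^{ik}$ and $(\langle P^k\rangle\circ\psi)_i=p\sigma_k\delta^k_i\psi_0$. Hence
\begin{align}
\tfrac12|T|^2&=\sum_{i<k,\;l}(\sigma_i^2+\sigma_k^2)|R^{ik}_l|^2+\sum_l\big[30|s_l|^2+(30+\sigma_l^2)|r^l|^2\big]+\tfrac12\sum_{ikl}\big|\sigma_kG^{ik,l}+\sigma_lG^{il,k}\big|^2,\nonumber\\
|K|^2&=\sum_i\Big|\sum_k\sigma_kR^{ik}_k\Big|^2+\sum_i\sigma_i^2|s_i|^2 .
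\end{align}
Components of $P$ with different U(1) charges do not mix, and we treat them in turn.

\emph{Charge $-7$.} The field $s_k$ has mass $-7\lambda_1+30\lambda_3+(\lambda_2+\lambda_4)\sigma_k^2$.

\emph{Charge $-3$.} A component $R^{ik}_l$ with $l\ne i,k$ is unconstrained and has mass $-7\lambda_1+\lambda_2\sigma_l^2+\lambda_3(\sigma_i^2+\sigma_k^2)$. This gives the first five rows of Table~\ref{tab:spec}. For fixed $i$, the entries $y_k=R^{ik}_k$ have the mass term
\begin{equation}
\big[\lambda_1(\sigma_i^2-7)+\lambda_3(30+\sigma_i^2)\big]\Big|\sum_{k\ne i}y_k\Big|^2+\sum_{k\ne i}\big[\lambda_2\sigma_k^2-7\lambda_1+\lambda_3(\sigma_i^2+\sigma_k^2)\big]|y_k|^2+\lambda_4\Big|\sum_{k\ne i}\sigma_ky_k\Big|^2 .
\end{equation}
Taking $\sigma_i=2$ and $y=(t_c,t_c,t_w,t_w)$ gives Eq.~(\ref{MT}). Taking $\sigma_i=-3$ and $y=(H_c,H_c,H_c,H_w)$ gives Eq.~(\ref{MD}).

\emph{Charge $1$.} The components $E_{kk}$ and $G^{ik,k}$ are unconstrained. Their masses are $\lambda_1(\sigma_k^2-7)+2\lambda_2\sigma_k^2$ and $\lambda_1(\sigma_k^2-7)+\lambda_3(2\sigma_k^2+\sigma_i^2)$. The other components fall into ten sets, one for each pair $\{m,n\}$. With $\epsilon_{mnikl}=1$, put $g_m=-E_{mn}$, $g_n=E_{nm}$, and $g_l=G^{ik,l}$ together with its cyclic permutations in $ikl$. Tracelessness reads $\sum_jg_j=0$, and the mass term is
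\begin{equation}
\lambda_1\sum_{j=1}^5(\sigma_j^2-7)|g_j|^2+\lambda_2|\sigma_ng_m-\sigma_mg_n|^2+\lambda_3\sum_{\{j,j'\}\subset\{i,k,l\}}|\sigma_jg_{j'}-\sigma_{j'}g_j|^2 .
\end{equation}
Since $\sigma_j(\sigma_j^2-7)=-6$ for every $j$, the vector $g_j=\sigma_j$ is a zero mode on the constraint plane. These are ten Goldstone modes. Their norm is the same for every pair, so the corresponding gauge multiplets are degenerate.

Three multiplets remain. The $(3,1,\frac23)$ has $\{m,n\}=\{1,2\}$ and $g=(u,u,-2u,0,0)$, with mass $-3\lambda_1+12\lambda_3$. The two $(\bar3,2,-\frac16)$ have $\{m,n\}=\{3,4\}$ and $g=(u,u,-2u,v,-v)$. Their norm is $6|u|^2+2|v|^2$, and their mass term is
\begin{equation}
\lambda_1\big(4|v|^2-18|u|^2\big)+\lambda_2|6u-2v|^2+2\lambda_3|3u-2v|^2 .
\end{equation}
The product of their masses is therefore $6(\lambda_2-\lambda_1)(\lambda_1+\lambda_3)$.

\emph{Charge $5$.} In the basis $(\phi,\bar\phi)$, the mass matrices of $(8,1,0)$, $(1,3,0)$ and $(3,2,-\frac56)$ are
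\begin{equation}
\lambda_1\begin{pmatrix}4&1\\1&4\end{pmatrix},\qquad\lambda_1\begin{pmatrix}9&11\\11&9\end{pmatrix},\qquad\lambda_1\begin{pmatrix}-6&6\\6&-6\end{pmatrix}.
\end{equation}
The last gives twelve Goldstone modes. For the singlets $\phi=\zeta\sigma$ and $\bar\phi=\bar\zeta\sigma$ one finds $W_2=-15M(\zeta+\bar\zeta)^2$. One is massive and one is a Goldstone mode. The total number of Goldstone modes is $10+10+12+1=33$, as the symmetry breaking requires.

\begin{table}[ht]
\caption{\label{tab:spec}The massive Higgs multiplets other than the singlet. Columns A and B give absolute values in units of $m_0$ ($m_0^2$ for products). Complex representations are accompanied by their conjugates.}
\begin{ruledtabular}
\begin{tabular}{llcccc}
State&Mass in units of $p^2/M'$&A&B&$\eta$&$\xi$\\ \hline
$(3,3,-1/3)$&$-7\lambda_1+9\lambda_2+13\lambda_3$&0.540&0.3277&$-12$&3\\
$(\bar3,1,4/3)$&$-7\lambda_1+4\lambda_2+18\lambda_3$&2.265&2.604&7/2&$-5/2$\\
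$(\bar3,2,-7/6)$&$-7\lambda_1+9\lambda_2+8\lambda_3$&0.0257&0.9129&2&$-3$\\
$(\bar6,1,-1/3)$&$-7\lambda_1+4\lambda_2+8\lambda_3$&3.397&3.774&9/2&1/2\\
$(8,2,1/2)$&$-7\lambda_1+4\lambda_2+13\lambda_3$&2.831&3.189&2&2\\
$t_c,t_w$ (product)&$\det{\cal M}_T/20$&1.338&1.164&1&0\\
heavy doublet in $R$&$[2({\cal M}_D)_{cc}-6({\cal M}_D)_{cw}+12({\cal M}_D)_{ww}]/15$&4.885&4.868&$-1$&0\\ \hline
$s_\alpha$&$-7\lambda_1+4\lambda_2+30\lambda_3+4\lambda_4$&0.906&1.057&1&0\\
$s_a$&$-7\lambda_1+9\lambda_2+30\lambda_3+9\lambda_4$&2.465&1.984&$-1$&0\\ \hline
$(\bar6,1,2/3)$&$-3\lambda_1+8\lambda_2$&2.394&1.578&11/2&$-1/2$\\
$(1,3,-1)$&$2\lambda_1+18\lambda_2$&14.14&12.30&$-7/2$&$-1/2$\\
$(1,2,3/2)$&$2\lambda_1+27\lambda_3$&5.057&5.160&1&$-2$\\
$(3,3,2/3)$&$2\lambda_1+22\lambda_3$&4.491&4.575&$-21/2$&3/2\\
$(8,1,-1)$&$-3\lambda_1+12\lambda_3$&1.641&1.596&9&$-3$\\
$(3,1,2/3)$&$-3\lambda_1+12\lambda_3$&1.641&1.596&3/2&$-1/2$\\
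$(6,2,-1/6)$&$-3\lambda_1+17\lambda_3$&1.075&1.010&1&3\\
$2\times(\bar3,2,-1/6)$ (product)&$6(\lambda_2-\lambda_1)(\lambda_1+\lambda_3)$&2.176&2.867&$-2$&1\\ \hline
$2\times(8,1,0)$&$3\lambda_1,\ 5\lambda_1$&3, 5&3, 5&5/2&1/2\\
$2\times(1,3,0)$&$2\lambda_1,\ 20\lambda_1$&2, 20&2, 20&$-5/2$&1/2\\
$(3,2,-5/6)$&$12\lambda_1$&12&12&0&$-1$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{app:B}Field Normalization}
The spinor components $\psi_0$, $\psi^{ij}$ ($i<j$) and $\psi_j$ are canonically normalized. So are the components in Eq.~(\ref{comp}), and $F^k$, $F_k$, $S^{\alpha a}$ and $S_{\alpha a}$. Vectors are contracted as $X\cdot Y=X^kY_k+X_kY^k$. The standard SU(5) form of the product $16\times16\to10$ is
\begin{equation}\label{circ}
(\psi\circ\chi)^i=\psi^{ij}\chi_j+\chi^{ij}\psi_j,\qquad(\psi\circ\chi)_i=\psi_0\chi_i+\chi_0\psi_i+\tfrac14\epsilon_{ijklm}\psi^{jk}\chi^{lm}.
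\end{equation}
Tracelessness means $(\psi\circ P_k)^k+(\psi\circ P^k)_k=0$ for every $\psi$, that is,
\begin{equation}
\Sigma^k_k=0,\qquad r^i=\sum_kR^{ik}_k,\qquad E_{nm}-E_{mn}+\tfrac12\epsilon_{mnikl}G^{ik,l}=0 .
\end{equation}
Eliminating $r$ gives the kinetic matrices $\left(\begin{smallmatrix}6&4\\4&6\end{smallmatrix}\right)$ for $(t_c,t_w)$ and $\left(\begin{smallmatrix}12&3\\3&2\end{smallmatrix}\right)$ for $(H_c,H_w)$. These are used in Eq.~(\ref{kappa}) and Table~\ref{tab:spec}.

The $45_1$ and $210$ terms of Refs.~\cite{B2,WZ} are quadratic invariants of the spinor matrix $P_\mu\bar P_\mu$, which lies in $1+45+210$. There are three such invariants, and the $\lambda_0$, $\lambda_1$ and $\lambda_3$ terms span them. The $45_2$ term is proportional to $B_{\mu\nu}B_{\mu\nu}-B_{\mu\nu}B_{\nu\mu}$. Matching to the symmetry-breaking superpotential and to the masses $M_{D_1}$ and $M_{T_1}$ in Ref.~\cite{WZ} gives
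\begin{equation}
\lambda_0=-2\lambda_{45_1}+\tfrac13\lambda_{210},\quad\lambda_1=-8\lambda_{45_1}-\lambda_{45_2}-2\lambda_{210},\quad\lambda_2=\lambda_{45_2},\quad\lambda_3=8\lambda_{45_1}-\tfrac23\lambda_{210}.
\end{equation}
As a check, our $(\bar3,1,\frac43)$ mass then equals their $M_{T_4}$ up to sign. Our $2\times2$ matrices differ from those quoted there. If the quartic terms are dropped, the quoted eigenvalues become $3M/5$ and $-M$, whereas an invariant mass term gives every canonically normalized component the mass $|M|$. For this reason we have derived Eqs.~(\ref{MT}) and (\ref{MD}) directly.

\end{document}
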